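\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\lle}{\langle}
\newcommand{\rre}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{(\mathrm{T})}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ex}{ex}

\title[The threshold for property (T) in the square model]{Random groups in the square model\\ acquire property (T) at order $n^{3/2}$ relators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a group with $n$ generators and a uniformly random set of $m$ cyclically reduced relators of length 4. We prove that it has Kazhdan's property $\T$ asymptotically almost surely (a.a.s.) if $m\geq\frac78(2n)^{3/2}$, and that it a.a.s.\ does not if $m\leq\kappa(2n)^{3/2}$ for a constant $\kappa<\frac1{16}$. In particular, a random group in the square model $\mathcal{Q}(n,d)$ has property $\T$ a.a.s.\ if and only if $d\geq\frac38$. This improves the range $d>\frac5{12}$ of Orlef and Odrzyg\'o\'zd\'z and also decides the critical density. Moreover, for every uniformly curved Banach space $X$, a constant multiple of $n^{3/2}$ relators suffices for property $(\mathrm{F}_X)$.

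The upper bound combines an inequality for pairs of squares with a potential function estimate for a sparse random quadratic form. The lower bound comes from an enumeration of the self-intersecting walls of the Cayley complex.
\end{abstract}

\maketitle

\section{Introduction}

This article determines, up to a constant factor, how many random relators of length 4 are needed to produce a group with Kazhdan's property $\T$. A group has \emph{property $(\mathrm{F}_X)$}, for a Banach space $X$, if all its affine isometric actions on $X$ have fixed points. For countable groups, property $\T$ amounts to $(\mathrm{F}_X)$ for all real Hilbert spaces $X$ \cite[Theorem 2.12.4]{bhv}.

Let $S$ be a set of $n$ generators and let $W_4$ be the set of cyclically reduced words of length 4 over $S\cup S^{-1}$. A \emph{random square group with $m$ relators} is $\Gamma=\lle S|R\rre$, where $R$ is a uniformly random subset of $W_4$ of size $m=m(n)$. The choice $m=\lfloor(2n-1)^{4d}\rfloor$ gives the \emph{square model} $\mathcal{Q}(n,d)$ at \emph{density} $d\in(0,1)$, introduced in \cite{odr16}. An event holds \emph{asymptotically almost surely (a.a.s.)} if its probability tends to 1 as $n\to\infty$.

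It is known that a random group in $\mathcal{Q}(n,d)$ a.a.s.
\begin{enumerate}[label=(\roman*)]
\item is infinite, torsion-free and hyperbolic if $d<\frac12$, and finite if $d>\frac12$ \cite{odr16},
\item does not have property $\T$ if $d<\frac38$ \cite{odr19},
\item has property $\T$, and property $(\mathrm{F}_X)$ for any fixed uniformly curved $X$, if $d>\frac5{12}$ \cite{oo}.
\end{enumerate}
Thus the work of Odrzyg\'o\'zd\'z and of Orlef--Odrzyg\'o\'zd\'z places the threshold for property $\T$ between $n^{3/2-o(1)}$ and $n^{5/3+o(1)}$ relators. The critical density is known to be $\frac13$ for relators of length 6 \cite{odr19}. In the Gromov density model it is $\frac14$, by theorems of Ashcroft \cite{ash} and Oppenheim \cite{opp}. Our main results are the following.

\begin{thm}\label{main}
Let $\Gamma$ be a random square group with $n$ generators and $m$ relators.
\begin{enumerate}[label=\textup{(\alph*)}]
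\item If $m\geq\frac78(2n)^{3/2}$, then $\Gamma$ has property $\T$ a.a.s.
\item If $m\leq\kappa(2n)^{3/2}$ for a constant $\kappa<\frac1{16}$, then a.a.s.\ $\Gamma$ acts with unbounded orbits on a $\mathrm{CAT}(0)$ cube complex, and by affine isometries on $\ell^p$ for every $p\in[1,\infty)$. In particular, a.a.s.\ it does not have property $\T$.
\end{enumerate}
\end{thm}

At density $\frac38$ there are $(1-o(1))(2n)^{3/2}$ relators. Since the constant in (a) is smaller than 1, every density is covered.

\begin{cor}
A random group in $\mathcal{Q}(n,d)$ has property $\T$ a.a.s.\ if and only if $d\geq\frac38$.
\end{cor}

\begin{thm}\label{banach}
For every uniformly curved Banach space $X$ there is a constant $C_X$ such that a random square group with $m\geq C_Xn^{3/2}$ relators has property $(\mathrm{F}_X)$ a.a.s.
\end{thm}

Together with Theorem~\ref{main}(b), this shows that $n^{3/2}$ is also the order of the threshold for $(\mathrm{F}_{\ell^p})$, for each $p\in(1,\infty)$. The two constants in Theorem~\ref{main} differ by a factor of 14. We do not claim that either is optimal, and we leave open whether the transition takes place at a single constant.

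\subsection{Outline of the article and the main ideas}
Section~\ref{prelim} collects standard tools.

In Section~\ref{digrams} we study \emph{digrams}: pairs of squares glued along two consecutive edges. They replace the triples of squares used in \cite{oo}. There are about $16m^2/(2n)^2$ of them, which is comparable to the number of generators exactly when $m$ is of order $n^{3/2}$. Each digram forces a positive correlation between values of a cocycle. We use harmonic cocycles and the sum over the corners of a quadrilateral, as Oppenheim does in the Gromov model \cite{opp}.

Section~\ref{fixed} proves Theorems~\ref{main}(a) and \ref{banach} by showing that random digrams cannot support these correlations. The graph formed by their corners has bounded average degree, and to reach $d=\frac38$ we need a good constant in the bound for its quadratic form (Proposition~\ref{form}). For Erd\H{o}s--R\'enyi graphs, Fan and Montanari \cite{fm} obtained such a bound from the Bethe Hessian and the non-backtracking matrix. Our form is a block version of theirs, with dependent edges. We bound it in Section~\ref{process} by a potential function argument in the spirit of \cite{bss,sv}.

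Section~\ref{walls} proves Theorem~\ref{main}(b). We use the walls of Ollivier and Wise \cite{ow}. Unlike in \cite{odr19}, they are not bent, and are allowed to cross themselves. The usual counting of diagrams \cite{oll} loses a factor $n^{\eps}$ per face, which we cannot afford. We show instead that the relators which bring a wall back near itself are described by a non-crossing matching. This leaves a factor of only 16 per relator.

\section{Preliminaries and notation}\label{prelim}

\subsection{General notation}
Put $\cA=S\cup S^{-1}$ and $N=|\cA|=2n$. Elements of $\cA$ are \emph{letters}. A word $r$ of length 4 has eight \emph{readings}: the four cyclic shifts of $r$ and the four of $r^{-1}$. We always take $N$ sufficiently large. For a matrix, $\|\cdot\|$ is the Euclidean operator norm, and $\preceq$ is the positive semidefinite order. Banach spaces are regarded as real.

Fixed point properties pass to quotients, so their probability is non-decreasing in $m$.

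\subsection{Uniformly curved Banach spaces}
We need two facts about a uniformly curved space $X$, for which we refer to \cite{pis}. First, by definition there is a function $\Delta_X$, with $\Delta_X(\eps)\to0$ as $\eps\to0$, such that the following holds. If the rows and columns of a square matrix $B$ have $\ell^1$-norm at most 1 and $\|B\|\leq\eps$, then $B$ has norm at most $\Delta_X(\eps)$ on $\ell^2(X)$.

Second, $X$ is superreflexive. By \cite[Proposition 2.3]{bfgm} it therefore has an equivalent uniformly convex and uniformly smooth norm, invariant under all linear isometries of the original norm. Renorming multiplies $\Delta_X$ by at most a constant. So from now on $X$ is assumed uniformly convex and uniformly smooth.

Let $J:X\to X^*$ be the derivative of $\frac12\|\cdot\|^2$; in a Hilbert space it is the identity. It is odd, homogeneous and equivariant under linear isometries, with $\|Jv\|=\|v\|$ and $\lle Jv,v\rre=\|v\|^2$. We have
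\begin{equation}\label{mono}
\lle Jv-Jw,v-w\rre=(\|v\|-\|w\|)^2+\big(\|v\|\|w\|-\lle Jv,w\rre\big)+\big(\|v\|\|w\|-\lle Jw,v\rre\big)\geq0.
\end{equation}
By uniform convexity, if $v,w$ range over a bounded set and this quantity tends to 0, then $\|v-w\|\to0$.

\subsection{Almost harmonic cocycles}
Suppose $\Gamma=\lle S|R\rre$ acts on $X$ by affine isometries, with linear part $\pi$. A base point $o\in X$ defines a \emph{cocycle} $b(\gamma)=\gamma o-o$. We call $b$ \emph{almost harmonic} if
\[
\sum_{x\in\cA}\|b(x)\|^2=N\qquad\text{and}\qquad\Big\|\sum_{x\in\cA}Jb(x)\Big\|\leq1.
\]

\begin{lem}\label{harm}
If $\Gamma$ does not have $(\mathrm{F}_X)$, then it has an almost harmonic cocycle with values in $X$.
\end{lem}
\begin{proof}
For an action without fixed points, $F(o)=(\sum_x\|xo-o\|^2)^{1/2}$ is positive and differentiable. Since $\pi(x)^{-1}b(x)=-b(x^{-1})$, its derivative at $o$ is $-2F(o)^{-1}\sum_xJb(x)$. By Ekeland's variational principle \cite{eke}, this derivative has norm at most $N^{-1/2}$ at some point $o$. Rescale the action so that $F(o)=\sqrt N$.
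\end{proof}

\section{Inequalities for digrams}\label{digrams}

Let $\Theta$ be the complete bipartite graph with parts $\{u,w\}$ and $\{z_1,z_2,z_3\}$. Let $\cE$ be the set of its 12 oriented edges, and write $\bar h$ for the reverse of $h\in\cE$. A \emph{corner} is an ordered pair $(h,g)$ of distinct oriented edges with the same origin. Let $\mathcal{C}_2$ consist of the 6 corners at $z_1,z_2,z_3$, and $\mathcal{C}_3$ of the 12 corners at $u,w$.

\begin{defin}
A \emph{digram} is a family of letters $(x_h)_{h\in\cE}$ with $x_{\bar h}=x_h^{-1}$. It \emph{holds in $\Gamma$} if the label of every closed path in $\Theta$ is trivial in $\Gamma$.
\end{defin}

Let $b$ be a cocycle. A digram holding in $\Gamma$ gives a map from $\Theta$ to the Cayley graph and hence, through the orbit of $o$, a map $p$ from the vertices of $\Theta$ to $X$. Let $v_h$ be the increment of $p$ along $h$. For all $h$ with a given origin, $v_h$ is the image of $b(x_h)$ under the same linear isometry. Thus $\|v_h\|=\|b(x_h)\|$, and $\lle Jv_h,v_g\rre=\lle Jb(x_h),b(x_g)\rre$ for each corner $(h,g)$.

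\begin{lem}\label{hilb}
If $X$ is a Hilbert space and the digram $(x_h)$ holds in $\Gamma$, then
\[
3\sum_{(h,g)\in\mathcal{C}_2}\lle b(x_h),b(x_g)\rre+2\sum_{(h,g)\in\mathcal{C}_3}\lle b(x_h),b(x_g)\rre\geq\frac12\sum_{h\in\cE}\|b(x_h)\|^2.
\]
\end{lem}
\begin{proof}
Write the claim as $3\alpha+2\beta\geq\omega$. Expanding squares gives $3\|p(u)-p(w)\|^2=\omega-\alpha$ and $2\sum_{i<j}\|p(z_i)-p(z_j)\|^2=2\omega-\beta$. Hence
\begin{align*}
0\leq\Big\|3p(u)+3p(w)-2\sum_ip(z_i)\Big\|^2&=6\omega-9\|p(u)-p(w)\|^2-4\sum_{i<j}\|p(z_i)-p(z_j)\|^2\\
&=3\alpha+2\beta-\omega.\qedhere
\end{align*}
\end{proof}

For general $X$, consider a quadrilateral whose consecutive sides are vectors $e_1,\dots,e_4$ with sum zero. The sum of $\lle Jv_h,v_g\rre$ over its eight corners is
\begin{equation}\label{quad}
-\sum_{i\in\mathbb{Z}/4}\lle Je_i,e_{i-1}+e_{i+1}\rre=\lle Je_1+Je_3,e_1+e_3\rre+\lle Je_2+Je_4,e_2+e_4\rre.
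\end{equation}
This is non-negative by \eqref{mono} (compare \cite{opp}). In a Hilbert space it equals $2\|e_1+e_3\|^2$.

\begin{lem}\label{ban}
There are real numbers $c_{hg}$, indexed by corners and depending only on $X$, such that every digram holding in $\Gamma$ satisfies
\[
\sum_{(h,g)}c_{hg}\lle Jb(x_h),b(x_g)\rre\geq\sum_{h\in\cE}\|b(x_h)\|^2.
\]
\end{lem}
\begin{proof}
By homogeneity, assume that the right-hand side is 12. Let $\Sigma\geq0$ be the sum of \eqref{quad} over the three 4-cycles of $\Theta$, and let $\Sigma'=\lle Jv_{uz_1},v_{uz_2}\rre\geq-12$. If $\Sigma\to0$, then $p(z_i)+p(z_j)-p(u)-p(w)\to0$ for all $i\neq j$. Each $p(z_i)$ then approaches the midpoint of $p(u)$ and $p(w)$, so all $\|v_h\|$ tend to 1 and $\Sigma'\to1$. Thus there is $c=c(X)>0$ such that $\Sigma<c$ implies $\Sigma'\geq\frac12$. In all cases $24(13c^{-1}\Sigma+\Sigma')\geq12$.
\end{proof}

\section{Fixed point properties above the threshold}\label{fixed}

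In this section we fix $\kappa>0$ and a positive integer $t<16\kappa^2$, and put $m=\lfloor\kappa N^{3/2}\rfloor$ and $M=tN$. We generate $R$ as follows. Draw independent uniform words $r_1,\dots,r_m\in\cA^4$, keep the distinct cyclically reduced ones, and add uniformly random new elements of $W_4$ until there are $m$ relators.

\subsection{Passing to independent digrams}
Call a property of sequences of $M$ digrams \emph{overwhelming} if $M$ independent uniform digrams fail it with probability at most $e^{-cN}$, for some constant $c>0$.

\begin{lem}\label{indep}
Given an overwhelming property, a.a.s.\ there are digrams $x^1,\dots,x^M$ which hold in $\Gamma$ and have this property.
\end{lem}
\begin{proof}
A \emph{match} consists of indices $i<j$, one of the four cyclic shifts of $r_i$, and one of the eight readings of $r_j$, such that the two resulting words have the same first two letters. Gluing along these letters gives a digram, whose six edge labels determine $r_i$ and $r_j$.

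The expected number of matches is $32\binom m2N^{-2}=(16\kappa^2+o(1))N$. Two potential matches with different index pairs are independent, so the variance is $O(N)$. Call a match \emph{good} if its two words are cyclically reduced and take part in no other match. Two matches on the same index pair impose at least three independent conditions on letters. So the expected number of matches that are not good is $O(m^3N^{-4}+m^2N^{-3})=O(\sqrt N)$, and a.a.s.\ there are at least $M$ good matches.

Take the first $M$ of them, in lexicographic order. Condition on their indices, shifts and readings, and on all the other words. The $M$ digrams are then uniformly distributed subject to their words being cyclically reduced and creating no further match. When the digrams are chosen one at a time, this excludes a proportion $O(m/N^2+1/N)=O(N^{-1/2})$ of the choices at each step. The conditional law thus has density at most $e^{O(\sqrt N)}$ with respect to the law of independent digrams, and $e^{O(\sqrt N)-cN}\to0$.
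\end{proof}

For example, the following property is overwhelming:
\begin{equation}\label{small}
\text{every set of at most $N^{9/10}$ letters meets at most $N/\log\log N$ of the digrams.}
\end{equation}
Indeed, it fails with probability at most $(N+1)^{N^{9/10}}2^M(12N^{-1/10})^{N/\log\log N}$. Further examples will come from a direct consequence of the bounded differences inequality \cite{mcd}.

\begin{lem}\label{boost}
Let $V$ be a function of $M$ independent digrams which changes by $O(1)$ when one of them is changed. If $\PP(V\leq zN)$ is bounded away from 0, then the property $V\leq(z+\eta)N$ is overwhelming for every $\eta>0$.
\end{lem}

\subsection{Lengths of almost harmonic cocycles}
Only $O(N)$ relators take part in matches. We use the whole of $R$ to control the numbers $\ell(x)=\|b(x)\|$.

\begin{lem}\label{length}
A.a.s.\ every almost harmonic cocycle of $\Gamma$ satisfies
\begin{enumerate}[label=\textup{(\alph*)}]
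\item $\sum_{x:\,\ell(x)>4}\ell(x)^2=O(N^{2/3})$,
\item $\sum_x(\ell(x)-1)^2=O(N^{5/6})$, if $X$ is a Hilbert space.
\end{enumerate}
\end{lem}
\begin{proof}
Let $A_{jk}(x,y)$ be the number of $i$ such that $r_i$ is cyclically reduced, with $j$-th letter $x$ and $k$-th letter $y$. The matrix $A_{jk}$ is a sum of $m$ independent matrices of norm at most 1, with variance parameter $O(m/N)=O(\sqrt N)$. By the matrix Bernstein inequality \cite[Theorem 1.6]{tro}, $\|A_{jk}-\E A_{jk}\|>\frac12N^{1/3}$ has probability at most $2N\exp(-cN^{1/6})$. The restriction to cyclically reduced words changes the mean by $O(m/N^2)$ in norm. Hence a.a.s.
\[
\Big\|A_{jj}-\frac mNI\Big\|\leq N^{1/3},\qquad\Big\|A_{jk}-\frac m{N^2}\mathbf{1}\mathbf{1}^\top\Big\|\leq N^{1/3}\quad(j\neq k).
\]
The vector $\ell$ has norm $\sqrt N$, so its average $\bar\ell$ is at most 1.

(a) The triangle inequality gives $A_{11}\ell\leq(A_{12}+A_{13}+A_{14})\ell$ coordinatewise. Therefore $\|(\ell-3)_+\|\leq4N^{1/3}\sqrt N\cdot N/m=O(N^{1/3})$. It remains to note that $\ell\leq4(\ell-3)$ wherever $\ell>4$.

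(b) By \eqref{quad}, each relator $x_1x_2x_3x_4$ satisfies
\[
(\ell(x_1)-\ell(x_3))^2\leq\sum_{j\in\mathbb{Z}/4}\lle b(x_j^{-1}),b(x_{j+1})\rre.
\]
Put $f=\ell-\bar\ell$ and sum over the cyclically reduced $r_i$. We obtain
\[
(2m/N-4N^{1/3})\|f\|^2\leq f^\top(A_{11}+A_{33}-2A_{13})f\leq4(m/N^2+N^{4/3}).
\]
Thus $\|f\|^2=O(N^{5/6})$. Finally, $N(1-\bar\ell)^2\leq N(1-\bar\ell^2)=\|f\|^2$.
\end{proof}

\subsection{Property (T)}
The proof of the next statement is postponed to Section~\ref{process}.

\begin{prop}\label{form}
Let $K$ be a real symmetric $\cE\times\cE$ matrix supported on corners, such that $\sigma=\sum_{h,g}K_{hg}^2<1/t$. Put $H=(I+K)^{-1}K$. For every $\eta>0$ there is $\delta>0$ for which the following property of $x^1,\dots,x^M$ is overwhelming. Every map $v$ from $\cA$ to the unit sphere of a Hilbert space with $\|\sum_xv(x)\|\leq\delta N$ satisfies
\begin{equation}\label{formeq}
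\sum_{i=1}^M\sum_{h,g\in\cE}H_{hg}\lle v(x_h^i),v(x_g^i)\rre\leq(1+\eta)N.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}(a), using Proposition~\ref{form}]
Take $\kappa=\frac78$ and $t=12<\frac{49}4=16\kappa^2$. Let $c=\frac1{17}$ and $\theta=\frac{17}{608}$, and define $a\in(0,1)$ by $a/(1-a^2)=3\theta$. Then $a<\frac1{12}$, because $\frac{51}{608}<\frac{12}{143}$. Let $K$ have the entry $a$ on $\mathcal{C}_2$ and $c$ on $\mathcal{C}_3$. We have
\[
t\sigma=12(6a^2+12c^2)<\tfrac12+\tfrac{144}{289}<1.
\]
The matrix $H$ has one block for each vertex of $\Theta$. The $2\times2$ blocks have off-diagonal entries $a/(1-a^2)=3\theta$ and diagonal entries $-3a\theta$. The $3\times3$ blocks have off-diagonal entries $c/((1-c)(1+2c))=2\theta$ and diagonal entries $-4c\theta$.

A.a.s.\ the conclusion of Lemma~\ref{length} holds, and Lemma~\ref{indep} provides digrams satisfying \eqref{small} and the property in Proposition~\ref{form} with $\eta=\frac1{100}$. Suppose that $\Gamma$ nevertheless fails $\T$, and take $b$ from Lemma~\ref{harm}. Write $b(x)=\ell(x)v(x)$ with unit vectors $v(x)$.

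By Lemma~\ref{length}(b), $\|\sum_xv(x)\|=o(N)$, and at most $N^{9/10}$ letters have $|\ell(x)-1|>N^{-1/40}$. By \eqref{small}, the digrams containing such letters contribute $o(N)$ to \eqref{formeq}. By Lemma~\ref{hilb}, each of the other digrams contributes at least
\[
\theta(6-18a-24c)-o(1)\geq\tfrac{105}{1216}-o(1).
\]
The left-hand side of \eqref{formeq} is therefore at least $(\frac{315}{304}-o(1))N$, a contradiction.
\end{proof}

\subsection{Uniformly curved spaces}
Here the constants do not matter, and a known spectral bound is enough.

\begin{lem}\label{mix}
For a uniformly curved space $X$ there are numbers $\eps_t$, tending to 0 as $t\to\infty$, such that the following property is overwhelming. For each corner $(h,g)$ and all maps $v^*,v$ from $\cA$ to the unit balls of $X^*$ and $X$,
\[
\Big|\sum_{i=1}^M\lle v^*(x^i_h),v(x^i_g)\rre-\frac tN\Big\lle\sum_xv^*(x),\sum_xv(x)\Big\rre\Big|\leq\eps_tM.
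\]
\end{lem}
\begin{proof}
Let $B$ be an $\cA\times\cA$ matrix with independent Bernoulli entries of mean $t/N$. The pairs $(x_h^i,x_g^i)$ are independent and uniform. They can be coupled with the support of $B$ so that a.a.s.\ the two differ by $o(N)$ pairs.

Call a row or column \emph{heavy} if its sum $\xi$ exceeds $2t$. In that case $\xi\leq2(\xi-t)^2/t$. So with probability at least $\frac12$ the heavy sums add up to at most $8N$, and there are at most $4N/t$ of them. Let $B'$ be $B$ with the heavy rows and columns set to zero.

We apply \cite[Theorem 2.1]{llv}. It concerns a graph on $\nu$ vertices with independent edges of probability at most $\lambda/\nu$. A.a.s., whenever removing the edges at $10\nu/\lambda$ or fewer vertices leaves all degrees at most $\lambda$, the new adjacency matrix is within $C\sqrt\lambda$ of the original mean, for an absolute constant $C$. With $\nu=2N$ and $\lambda=2t$, we get $\|B'-\E B\|\leq C\sqrt{2t}$.

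The rows and columns of $(B'-\E B)/(3t)$ have $\ell^1$-norm at most 1. So, with probability at least $\frac12-o(1)$, the supremum of the left-hand side over $v^*,v$ is at most $(3t\Delta_X(C/\sqrt t)+9)N$. Now use Lemma~\ref{boost}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{banach}]
Choose $t$ with $16\eps_t(12+\sum|c_{hg}|)<1$, and let $\kappa=\sqrt t$. A.a.s.\ Lemma~\ref{length} applies, and there are digrams holding in $\Gamma$ which satisfy \eqref{small} and Lemma~\ref{mix}. Suppose $b$ is an almost harmonic cocycle. Put $v(x)=b(x)$ if $\ell(x)\leq4$, and $v(x)=0$ otherwise. By Lemma~\ref{length}(a), this changes $O(N^{2/3})$ values, $\sum_x\|v(x)\|^2=N-o(N)$, and $\|\sum_xJv(x)\|=o(N)$. By Lemma~\ref{ban}, \eqref{small} and Lemma~\ref{mix},
\[
\sum_{i,h}\|v(x_h^i)\|^2\leq\sum_{(h,g)}c_{hg}\sum_i\lle Jv(x_h^i),v(x_g^i)\rre+o(N)\leq16\eps_tM\sum|c_{hg}|+o(N).
\]
Lemma~\ref{mix} also applies to the scalar functions $\|v(\cdot)\|^2/16$ and $1$, viewed as multiples of a norming functional and its unit vector. It shows that the left-hand side is at least $12(1-16\eps_t)M-o(N)$. This contradicts the choice of $t$, so $\Gamma$ has $(\mathrm{F}_X)$ by Lemma~\ref{harm}.
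\end{proof}

\section{Bounding the random quadratic form}\label{process}

In this section we prove Proposition~\ref{form}. We reveal the digrams one by one and maintain a positive definite matrix, whose inverse will certify \eqref{formeq}. Put $\gamma=(1-t\sigma)/2$ and $Q=2/\gamma$. Fix $\delta\in(0,\frac12)$ so small that $(1+3\delta)\|K\|<1$ and $t\sigma(1-\delta)^{-2}<1-\gamma$. Implicit constants may depend on $K,t,\delta$, whereas constants named $C$ depend only on $K$ and $t$.

\subsection{The matrix process}
Let $P_0$ be the identity matrix on $\mathbb{R}^{\cA}$, with standard basis $(e_x)$. Given a positive definite $P=P_k$, put $q_k=\Tr(P^2)/N$. Let $U=U_k$ be the set of letters $x$ such that the four entries of $P-I$ indexed by $\{x,x^{-1}\}$ have absolute value at most $\delta$. Note that $U=U^{-1}$. We stop if $k=M$, or $q_k>Q$, or $|U|<(1-\delta)N$. Let $\tau$ be the stopping time.

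If we do not stop, let $\Pi$ be the spectral projection of $P$ for the eigenvalues above $N^{1/4}$, and put
\[
T=T_k=\Tr(P^3\Pi),\qquad P'=\Big(P^{-1}+\frac\delta N\Pi\Big)^{-1}.
\]
Now reveal $x=x^{k+1}$. Let $u=|U|^{-1}\sum_{y\in U}e_y$, and let $\Phi$ be the $\cE\times\cA$ matrix with rows $\phi_h=e_{x_h}-u$. We \emph{accept} the digram if all its letters lie in $U$ and $\|\Phi P'\Phi^\top-I\|\leq3\delta$. Otherwise we \emph{reject} it. Define
\[
P_{k+1}=P'+1_{\mathrm{acc}}\,\Xi,\qquad\text{where }\Xi=P'\Phi^\top K\Phi P'.
\]
On acceptance $\|P'^{-1/2}\Xi P'^{-1/2}\|\leq(1+3\delta)\|K\|<1$. So $P_{k+1}$ is positive definite, and multiplying out shows that
\begin{equation}\label{inverse}
P_{k+1}^{-1}=P_k^{-1}+\frac\delta N\Pi-1_{\mathrm{acc}}\,\Phi^\top H_k\Phi,\qquad H_k=(I+K\Phi P'\Phi^\top)^{-1}K.
\end{equation}

\begin{lem}\label{survive}
With probability at least $\gamma/20$, we have $\tau=M$ and at most $100\delta M/\gamma$ digrams are rejected.
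\end{lem}

\begin{proof}[Proof of Proposition~\ref{form}, using Lemma~\ref{survive}]
On this event, summing \eqref{inverse} and using $P_M^{-1}\succeq0$ gives
\[
\sum_{k\text{ accepted}}\Phi_k^\top H_k\Phi_k\preceq(1+\delta t)I.
\]
Evaluate both sides on each coordinate of $v$ and add up. The right-hand side gives $(1+\delta t)N$. On the left, $\|H_k-H\|\leq C\delta$ for small $\delta$. Moreover, $(\Phi_kv)_h$ differs from $v(x_h^{k+1})$ by the average of $v$ over $U_k$, which has norm at most $4\delta$. The rejected digrams contribute at most $C\delta N$ to \eqref{formeq}. So the supremum over $v$ of the left-hand side of \eqref{formeq} is at most $(1+C\delta)N$ with probability at least $\gamma/20$. Take $C\delta<\eta$ and apply Lemma~\ref{boost}.
\end{proof}

\subsection{Estimates for one step}
Fix $k<\tau$. Let $\E_k$ denote expectation given the past. Let $\E'$ denote expectation given, in addition, that all $x_h$ lie in $U$. Under $\E'$ each $\phi_h$ has mean zero and covariance $\preceq I/|U|$, and vectors belonging to different edges of $\Theta$ are independent. Hence, for $h,g$ on different edges and any symmetric matrix $B$,
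\begin{equation}\label{second}
\E'(\phi_h^\top B\phi_g)^2\leq\Tr(B^2)/|U|^2.
\end{equation}
The matrix $P'$ commutes with $P$, and replaces each eigenvalue $\lambda>N^{1/4}$ by $\lambda/(1+\delta\lambda/N)$. Since $\|P\|\leq\sqrt{QN}$ and $1-(1+z)^{-2}\geq z$ on $[0,\frac12]$, we have
\begin{equation}\label{damp}
\Tr P'^2\leq\Tr P^2-\delta T/N,\qquad\Tr(P-P')\leq\min\big(\delta Q,\ \delta TN^{-5/4}\big).
\end{equation}
Put $\zeta=\zeta_k=N^{-1/2}(1+T/N)$. Splitting the spectrum at $N^{1/4}$ gives
\begin{equation}\label{high}
N^{-2}\Tr P^4=O(\zeta),\qquad N^{-3/2}(\Tr P^6)^{1/2}=O(\zeta).
\end{equation}

\begin{lem}\label{step}
We have $\E'1_{\mathrm{rej}}=O(1/N)$ and
\[
\E_k\Tr P_{k+1}^2-\Tr P_k^2\leq\frac{\sigma q_k^2}{(1-\delta)^2}-\frac{\delta T}{2N}+O(N^{-1/2}).
\]
\end{lem}
\begin{proof}
If $h,g$ lie on different edges, then $\phi_h^\top P'\phi_g$ has mean square $O(1/N)$, by \eqref{second}. If $g\in\{h,\bar h\}$, then
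\[
\phi_h^\top P'\phi_g-P_{x_hx_g}=-(P-P')_{x_hx_g}-(P'u)_{x_h}-(P'u)_{x_g}+u^\top P'u.
\]
This also has mean square $O(1/N)$, because $\Tr(P-P')^2=O(1)$, $\|P'u\|=O(1)$ and $\|u\|=O(N^{-1/2})$. The entries $P_{x_hx_g}$ with $g\in\{h,\bar h\}$ form a block diagonal matrix within $2\delta$ of $I$. The first claim now follows from Markov's inequality.

For the second, write $\Tr P_{k+1}^2=\Tr P'^2+1_{\mathrm{acc}}(2\Tr(P'\Xi)+\Tr\Xi^2)$. The variable $\Tr(P'\Xi)=\sum K_{hg}\phi_h^\top P'^3\phi_g$ has mean zero under $\E'$. By the Cauchy--Schwarz inequality, \eqref{second} and \eqref{high},
\[
|\E'1_{\mathrm{acc}}\Tr(P'\Xi)|=|\E'1_{\mathrm{rej}}\Tr(P'\Xi)|=O(\zeta).
\]
Next,
\[
\Tr\Xi^2=\sum K_{hg}K_{h'g'}(\phi_h^\top P'^2\phi_{h'})(\phi_g^\top P'^2\phi_{g'}).
\]
A term has mean zero unless its two corners use the same two edges. Two edges of $\Theta$ share at most one vertex, so then $(h',g')$ is $(h,g)$ or $(g,h)$. The terms of the first kind contribute at most $\sigma(\Tr P^2/|U|)^2$. Those of the second kind contribute $O(\zeta)$, by \eqref{second} and \eqref{high}. Combine this with \eqref{damp} and with $O(\zeta)\leq O(N^{-1/2})+\delta T/(2N)$.
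\end{proof}

\subsection{Survival of the process}
\begin{proof}[Proof of Lemma~\ref{survive}]
Let $\psi(q)=-1/q$ for $q\geq\frac12$ and $\psi(q)=4q-4$ for $0\leq q\leq\frac12$. This function is concave, takes values in $[-4,0)$, and satisfies $Q^{-2}\leq\psi'(q)\leq\min(4,q^{-2})$ for $q\leq Q$. Apply Lemma~\ref{step} to $\psi(q_{k+1})-\psi(q_k)\leq\psi'(q_k)(q_{k+1}-q_k)$ and sum over $k<\tau$:
\[
\E\psi(q_\tau)+\frac\delta{2Q^2N^2}\E\sum_{k<\tau}T_k\leq-1+\frac{t\sigma}{(1-\delta)^2}+o(1)\leq-\gamma.
\]
Since $\psi(q)\geq-\gamma/2$ for $q>Q$, it follows that
\begin{equation}\label{total}
\PP(q_\tau\leq Q)\geq\gamma/8,\qquad\E\sum_{k<\tau}T_k=O(N^2),\qquad\E\sum_{k<\tau}\zeta_k=O(\sqrt N).
\end{equation}

We next show that $U_\tau$ is large. Put $|B|_*=\sum_y(|B_{yy}|+|B_{yy^{-1}}|)$. Then $|vw^\top|_*\leq2\|v\|\|w\|$, and so $|B|_*\leq2\Tr B$ for $B\succeq0$. Decompose
\[
P_\tau-I=-\sum_{k<\tau}(P_k-P_k')+\sum_{k<\tau}\E_k1_{\mathrm{acc}}\Xi_k+\sum_{k<\tau}\big(1_{\mathrm{acc}}\Xi_k-\E_k1_{\mathrm{acc}}\Xi_k\big).
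\]
We bound the expectation of $|\cdot|_*$ for each sum. For the first it is $O(N^{3/4})$, by \eqref{damp} and \eqref{total}.

For the second, $\E'\Xi=0$, and $\E'|\Xi|_*^2=O(1)$ because $\E'\|P'\phi_h\|^2=O(1)$. Hence $|\E'1_{\mathrm{acc}}\Xi|_*=|\E'1_{\mathrm{rej}}\Xi|_*=O(N^{-1/2})$, and the total is $O(\sqrt N)$.

The third sum is a martingale. We have $\E'(P'\phi_h)_y^2\leq(P^2)_{yy}/|U|$. So at step $k$ the conditional variances of the $2N$ relevant entries add up to $O(N^{-2}\sum_y(P^2)_{yy}^2)=O(N^{-2}\Tr P^4)=O(\zeta_k)$. By \eqref{total} and the Cauchy--Schwarz inequality, this sum contributes $O(N^{3/4})$.

Thus $\E|P_\tau-I|_*=o(N)$. As $|\cA\setminus U_\tau|\leq2|P_\tau-I|_*/\delta$, a.a.s.\ $|U_\tau|\geq(1-\delta)N$. With \eqref{total} this gives $\PP(\tau=M)\geq\gamma/8-o(1)$. Finally, each step is a rejection with probability at most $6\delta+O(1/N)$. So there are more than $100\delta M/\gamma$ rejections with probability at most $\gamma/16$.
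\end{proof}

\section{Walls below the threshold}\label{walls}

In this section we prove Theorem~\ref{main}(b). Let $m\leq\kappa N^{3/2}$ with $\kappa<\frac1{16}$, and fix a generator $s\in S$ before $R$ is drawn.

For $Y\subseteq R$ let $\Gamma_Y=\lle S|Y\rre$ and let $\cX_Y$ be its Cayley complex. It is simply connected, and $\Gamma_Y$ acts freely on its cells. Put $\cX=\cX_R$. Each square has four \emph{slots}, the positions along which it is attached to edges. An edge labelled $a$ carries one slot for each occurrence of $a^{\pm1}$ in $Y$. A \emph{wall} is a class of the equivalence relation on unoriented edges generated by occupying opposite slots of a square.

\begin{lem}\label{geom}
A.a.s.\ every closed path of length $k$ in $\cX$ bounds a van Kampen diagram with at most $2k$ faces, the 1-skeleton of $\cX$ is $\delta_0$-hyperbolic for an absolute constant $\delta_0$, and $\Gamma_Y$ is torsion-free for all $Y\subseteq R$.
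\end{lem}
\begin{proof}
Enlarge $R$ to a random relator set at density $\frac38$. By \cite[Theorem 3.14]{odr16}, at density $d<\frac12$ a.a.s.\ all reduced diagrams $D$ satisfy $|\partial D|\geq4(1-2d-\eps)|D|$, for any fixed $\eps>0$. This gives $|\partial D|\geq|D|/2$ for every subset of the relators. Uniform hyperbolicity follows by \cite[Proposition 15]{oll}.

There is no reduced spherical diagram: it would have arbitrarily large covers branched over two vertices, and deleting a face from one would violate the inequality. Also, a.a.s.\ no relator is a proper power or a reading of another one, since the expected number of these is $O(mN^{-2}+m^2N^{-4})$. So all the presentations $\lle S|Y\rre$ are aspherical, and their groups are torsion-free.
\end{proof}

We assume these properties from now on. All relators have even length, so $s$ is non-trivial, and hence of infinite order, in every $\Gamma_Y$.

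\subsection{Reduction to small sets of relators}
The distance $d(e,e')$ between two edges is measured between their midpoints. A shortest path with first edge $e$ and last edge $e'$ has length $d(e,e')+1$.

\begin{defin}
A non-empty word $w$, not necessarily reduced, is \emph{$Y$-linked} if the first and last edges of a path labelled $w$ in $\cX_Y$ lie in the same wall.
\end{defin}

This property persists when $Y$ is enlarged. We use the same symbol for a path and its label.

\begin{prop}\label{local}
For every constant $\rho_0$ the following holds a.a.s. Suppose that $Y_0\subseteq R$, $|Y_0|\leq\log^2N$, and $w$ is a $Y_0$-linked word of length $\rho\leq\rho_0$. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $w$ is $Y$-linked for some $Y\subseteq Y_0$ with $|Y|\leq\log^{3/2}N$;
\item in $\cX_{Y_0}$ one can pass from the first edge of $w$ to the last by at most $5\rho$ jumps of length at most 2 between edges of their wall;
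\item if $w=s^ku$ with $k\geq0$ and $\rho\geq2$, then $k\leq|u|$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}(b), using Proposition~\ref{local}]
We use the stability of local quasi-geodesics \cite[Chapter 3]{cdp}, which provides positive integers $k_0,D$, depending only on $\delta_0$, with the following property. Call a finite sequence $(e_i)$ of edges of $\cX$ \emph{taut} if $d(e_i,e_{i+1})\leq2$ for all $i$, and $|i-j|\leq5(d(e_i,e_j)+1)$ whenever $|i-j|\leq k_0$. Then a taut sequence satisfies $|i-j|\leq D(d(e_i,e_j)+1)$ for all $i,j$, and two taut sequences with the same ends are at Hausdorff distance at most $D$. Apply Proposition~\ref{local} with $\rho_0=2k_0+2+D(2D+3)$.

A \emph{step} in $\cX$ goes from the first to the last edge of a path of length at most 3 which is $Y$-linked for some $Y$ with $|Y|\leq\log^{3/2}N$. Opposite edges of a square differ by a step, so any two edges of a wall are joined by a sequence of steps.

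\smallskip\noindent\textbf{Claim.} \emph{Suppose $e,e'$ are joined by at most $\rho_0$ steps, and $w$ is a path of length at most $\rho_0$ with first edge $e$ and last edge $e'$. Then $w$ is $Y_0$-linked for some $Y_0$ with $|Y_0|\leq\log^2N$, and $e,e'$ are joined by at most $5|w|$ steps.}

\smallskip
Indeed, the steps and $w$, taken from midpoint to midpoint, form a loop of length at most $3\rho_0$. Let $Y_0$ consist of the sets witnessing the steps and of the at most $6\rho_0$ relators needed to fill this loop. The loop lifts to a loop in $\cX_{Y_0}$, where each step stays in one wall. So $w$ is $Y_0$-linked. By part (a), the jumps given by part (b) project to steps in $\cX$. This proves the Claim.

By the Claim, a shortest sequence of steps between two edges is taut. Let $f_i$ be the edge labelled $s$ from $s^i$ to $s^{i+1}$. Finite segments of $(f_i)$ are taut as well. To see this, let $1\leq k\leq k_0$ and let $u$ be a geodesic word for $s^{-k}$. The first and last edges of the path $s^kus$ coincide. So the Claim and part (c) give $k\leq|u|+1\leq d(f_0,f_k)+2$.

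Suppose that $f_0$ and $f_q$ lie in one wall, for some $q\geq1$. Join them by a shortest sequence of steps $(e_j)$. If $q\leq D+2$, there are at most $D(D+3)$ steps. The Claim then applies to $w=s^{q+1}$, contradicting part (c). If $q>D+2$, some $e_j$ is within $D$ of $f_{D+2}$, and $j\leq D(2D+3)$. There is a path $s^{D+2}u$ with first edge $f_0$, last edge $e_j$ and $|u|\leq D+1$. This again contradicts the Claim and part (c). Hence the edges $f_i$ lie in pairwise different walls.

A wall occupies an even number of slots of each square. As $\cX$ is simply connected, the wall is exactly the set of edges between the two parts of a partition of the vertices. This makes $\Gamma$ a space with walls, in which exactly $k$ walls separate $1$ from $s^k$. The action on the dual $\mathrm{CAT}(0)$ cube complex \cite{nic} therefore has unbounded orbits. Let $\chi_\gamma$ be the indicator of the set of half-spaces containing $\gamma$. Then $\gamma\mapsto\chi_\gamma-\chi_1$ is a cocycle with values in $\ell^p$ of the set of half-spaces, and $\|\chi_{s^k}-\chi_1\|_p^p=2k$ is unbounded.
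\end{proof}

\subsection{Counting planar sets of relators}

\begin{defin}
A set $Y$ of $f$ relators is \emph{$g$-planar} if its elements can be listed without repetition, and given readings $a_kx_kt_k^{-1}y_k^{-1}$ for $1\leq k\leq f$, so that:
\begin{itemize}
\item $a_{k+1}=t_k$ for all but at most $g$ indices $k<f$;
\item there is a non-crossing matching of all but at most $g$ of the indices, such that $y_j=y_k^{-1}$ whenever $j$ and $k$ are matched.
\end{itemize}
If exactly $e$ generators other than $s$ occur in $Y$, we put $\dim Y=e-\frac52f$.
\end{defin}

\begin{lem}\label{count}
There are $c>0$ and $\eps_N\to0$ such that a.a.s., for all $g\geq0$, every $g$-planar set $Y\subseteq R$ with $|Y|\leq\log^2N$ satisfies
\[
\dim Y\geq\frac{c|Y|}{\log N}-\eps_N(g+1).
\]
\end{lem}
\begin{proof}
Let $\Lambda=40\log^4N$ and fix $\vartheta\in(16\kappa,1)$. Fix $g$, $e$ and $1\leq f\leq\log^2N$, and put $z=e-\frac52f$. The two exceptional sets of indices can be chosen in at most $(f+1)^{2g}\leq\Lambda^g$ ways, and the matching in at most $2^f$ ways. There remain $e_0\leq\frac52f+\frac32g+1$ letters to choose, and also $e_0\leq4f$.

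Exactly $e$ of these letters introduce a new generator other than $s$. The positions of the others can be chosen in at most $(4f)^{e_0-e}$ ways, and each has at most $10f$ possible values. This gives at most $N^e\Lambda^{e_0-e}$ choices, where $e_0-e\leq\frac32g+1-z$. Each reading comes from at most 8 words, and $f$ given distinct words lie in $R$ with probability at most $(m/|W_4|)^f$. The expected number of sets $Y$ with these parameters is thus at most
\[
\Lambda^g\,2^f\,N^e\Lambda^{\frac32g+1-z}\Big(\frac{8m}{|W_4|}\Big)^f\leq\vartheta^f(N/\Lambda)^z\Lambda^{3(g+1)}.
\]
There are at most $\Lambda$ pairs $(f,e)$. By a union bound, a.a.s.\ no triple $(f,e,g)$ occurs for which the last expression is at most $\Lambda^{-2(g+1)}$. For all other triples
\[
z\log(N/\Lambda)\geq f\log(1/\vartheta)-5(g+1)\log\Lambda.\qedhere
\]
\end{proof}

\subsection{Filled ladders}
We prove Proposition~\ref{local} on the event of Lemmas~\ref{geom} and \ref{count}. Realise $w$ as a path in $\cX_{Y_0}$ and call its edges \emph{marked}. Choose distinct edges $e_0,\dots,e_l$, from the first edge of $w$ to the last, such that $e_{i-1}$ and $e_i$ occupy opposite slots of a square $Q_i$. We call the $e_i$ \emph{rungs}, and the edges in the other two slots of $Q_i$ its \emph{sides}. The \emph{ladder} $L$ is the union of the rungs and the squares $Q_i$. Let $G$ be the 1-skeleton of $L\cup w$.

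Let $Z\subseteq\cX_{Y_0}$ be a minimal finite subcomplex which contains $L\cup w$ and in which all loops of $G$ are null-homotopic. Let $Y\subseteq Y_0$ be the set of labels of its squares. Then $L\cup w$ lifts to $\cX_Y$, so $w$ is $Y$-linked.

The \emph{degree} of an edge is the number of slots of squares of $Z$ on it. An edge is \emph{free} if it is unmarked and has degree 1. A \emph{cut} is a set of edges occupying an even number of slots of each square of $Z$. Every closed path in $G$ crosses a cut an even number of times. So a cut gives a 2-colouring of the vertices of $G$, in which an edge of $G$ changes colour exactly when it belongs to the cut.

\begin{lem}\label{free}
A square of $Z$ with a free edge occurs exactly once among $Q_1,\dots,Q_l$. It has only one free edge, and this edge is a side.
\end{lem}
\begin{proof}
A square outside $L$ with a free edge could be collapsed, contradicting the minimality of $Z$. No rung is free: $e_0$ and $e_l$ are marked, and any other $e_i$ carries two slots, since $e_{i-1}\neq e_{i+1}$. If a square occurs twice in the ladder, then all four of its slots lie on rungs, because the rungs are distinct. Finally, if both sides of $Q_i$ were free, they would form a cut giving $e_{i-1}$ and $e_i$ different colours. But $w$ and the rest of the ladder connect these rungs without meeting the cut.
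\end{proof}

The \emph{degree} of a generator is its number of occurrences in $Y$, with either sign. A generator is \emph{private} if it has degree 1 and does not occur in $w$. It then labels only free edges of $Z$, so by Lemma~\ref{free} a relator of $Y$ has at most one private generator. Put
\[
\ex(Y)=\#\{\text{relators of $Y$ with no private generator}\}+\sum_a(\deg a-2)_+.
\]
Summing $2-\deg a$ over the generators occurring in $Y$, and using $\sum_a\deg a=4|Y|$, we get
\begin{equation}\label{exY}
2\dim Y\leq\rho-\ex(Y).
\end{equation}
Call a relator of $Y$ \emph{regular} if it has a private generator, and all its generators have degree at most 2 and do not occur in $w$. Since $\deg a\leq3(\deg a-2)$ when $\deg a\geq3$, the number $\iota$ of irregular relators satisfies
\begin{equation}\label{irr}
\iota\leq2\rho+3\ex(Y).
\end{equation}
For $j\geq1$, let $Y_j$ be the set of relators labelling at least $j$ squares of $Z$. Thus $Y_1=Y$.

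\begin{lem}\label{planar}
Each $Y_j$, $j\geq1$, is $5\iota$-planar.
\end{lem}
\begin{proof}
Call a square of $\cX_{Y_0}$ \emph{regular} if its label is a regular relator. A \emph{patch} is a component of the set of regular squares, two squares being adjacent when they share an edge.

By Lemma~\ref{free}, a regular square of $Z$ has one free edge, labelled by its private generator, and its other edges have degree exactly 2. So all adjacent squares with labels in $Y$ belong to $Z$. A patch containing a square of $Z$ is therefore contained in $Z$, and is finite. Its stabiliser in $\Gamma_{Y_0}$ is finite, hence trivial, so its squares have distinct labels. Two patches with a common label are translates of each other. It follows that the label sets of patches partition the regular relators into \emph{blocks}, and that each $Y_j$ is a union of blocks and irregular relators.

For each block in $Y_j$ choose one patch in $Z$, and list its squares in their order along the ladder. For such a square $Q_i$, let $x_i$ be its free side and $y_i$ its other side, both oriented from $e_{i-1}$ to $e_i$. We use the same symbols for their labels. Let $a_i$ and $t_i$ be the labels of $e_{i-1}$ and $e_i$, oriented away from $y_i$. This gives the reading $a_ix_it_i^{-1}y_i^{-1}$.

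Suppose that $Q_i$ and $Q_{i+1}$ are both regular. Then $\{x_i,e_i,x_{i+1}\}$ is a cut. It gives the same colour to $e_{i-1}$ and $e_{i+1}$, which are connected through $w$ and the rest of the ladder. The sides $y_i$ and $y_{i+1}$ have this colour too, and only one endpoint of $e_i$ does. So they meet $e_i$ at the same endpoint, and $a_{i+1}=t_i$.

The side $y_i$ is not a rung, since an unmarked rung of degree 2 carries only the two slots through which the ladder passes. So if the other square at $y_i$ is regular, it is some $Q_k$ with $k\neq i$, and the shared edge is $y_k$. We match $Q_i$ with $Q_k$. Say $i<k$, and consider the cut $\{x_i,y_i,x_k\}$. The rungs $e_i,\dots,e_{k-1}$ get one colour and the remaining rungs get the other. Hence the ladder runs along the shared side in opposite directions, that is, $y_k=y_i^{-1}$. Moreover, the squares strictly between $Q_i$ and $Q_k$ have the first colour, while those before $Q_i$ or after $Q_k$ have the second. So the matching is non-crossing.

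Concatenate the lists of the chosen patches and append the irregular relators of $Y_j$. A regular relator can be exceptional for one of the two conditions only if it shares a generator of degree 2 with an irregular relator. (Note that $Q_l$ is irregular, as $e_l$ is marked.) There are at most $4\iota$ such relators, so there are at most $5\iota$ exceptions of each kind.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
(a) By Lemmas~\ref{count} and \ref{planar}, together with \eqref{exY} and \eqref{irr},
\[
\frac{2c|Y|}{\log N}\leq\rho-\ex(Y)+2\eps_N\big(10\rho+15\ex(Y)+1\big)\leq2\rho-\tfrac12\ex(Y).
\]
Thus $|Y|\leq c^{-1}\rho_0\log N$, which proves (a).

We also get $\ex(Y)\leq4\rho_0$, so all $Y_j$, $j\geq1$, are $70\rho_0$-planar. Since $2\dim Y_j$ is an integer, Lemma~\ref{count} gives $\dim Y_j\geq0$. Suppose $Z$ has $F$ squares and $E$ edges of positive degree, $E_s$ of which are labelled $s$. Distinct squares with the same label have distinct edges in a given slot. So a generator occurring in $Y_j$ labels at least $j$ of these $E$ edges, and
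\[
E-E_s-\tfrac52F\geq\sum_{j\geq1}\dim Y_j\geq0.
\]
Let $\ex(Z)$ be the number of squares with no free edge, plus $\sum_e(\deg e-2)_+$. Let $\rho'$ be the number of letters of $w$ other than $s^{\pm1}$. At most $\rho'+E_s$ marked edges have degree 1, so the count that gave \eqref{exY} now gives $2E-5F\leq\rho'+E_s-\ex(Z)$. Combining the two inequalities,
\begin{equation}\label{exZ}
\ex(Z)+E_s\leq\rho'.
\end{equation}

(b) By Lemma~\ref{free}, the 1-skeleton of $L$ stays connected when the free edges are deleted. Let $\alpha$ be a shortest path in this graph between the endpoints of $w$. Suppose an unmarked edge $y$ of $\alpha$ has degree 2, and the squares at its two slots have free edges $x$ and $x'$. Then $x+y+x'$, taken modulo 2, is a cut which the closed path $\alpha w^{-1}$ crosses exactly once. This is impossible.

So each edge of $\alpha$ is marked, or has degree at least 3, or lies on a square with no free edge. By \eqref{exZ}, $|\alpha|\leq\rho+4\ex(Z)\leq5\rho$. Each vertex of $\alpha$ is an endpoint of a rung, and its ends lie on $e_0$ and $e_l$. Passing through these rungs takes at most $\max(|\alpha|,1)\leq5\rho$ jumps of length at most 2.

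(c) An edge traversed exactly once by $w$ has positive degree. Otherwise it is a cut by itself, so it lies on $\alpha$ and hence in $L$. Then $L$ is this single edge, which is both the first and the last edge of $w$, and is traversed twice because $\rho\geq2$.

The $k$ edges of the initial segment $s^k$ are distinct, and $u$ returns to at most $|u|-\rho'$ of them. Hence $k-(|u|-\rho')\leq E_s\leq\rho'$ by \eqref{exZ}, and $k\leq|u|$.
\end{proof}

\end{document}
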